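\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{clm}[pro]{Claim}
\newtheorem{cor}[pro]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\UU}{\mathcal U}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bdy}{\partial}
\newcommand{\Lk}{\mathrm{Lk}}

\title{Optimal Barriers to Topologically Minimal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachman showed that complicated amalgamations are barriers to topologically minimal surfaces of low genus. We find how complicated they must be. Up to an additive constant, distance $2g$ stops every such surface of genus $g$, and distance $g$ is enough when the gluing surface is a torus. Both rates are optimal.
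\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact, orientable, irreducible 3-manifold with incompressible boundary, possibly disconnected. Glue a component $F_-$ of $\bdy X$ to another component $F_+$ by a homeomorphism $\phi$, to obtain an orientable manifold $M$ containing a surface $F$. When $\phi$ is complicated, $F$ has a long product neighborhood. A minimal surface running from one end of it to the other needs area, and hence genus, in proportion to its length. This suggests that the cost of crossing $F$ grows at a rate that has nothing to do with $X$. We prove the topological version of this statement, and determine the rate.

Following Bachman \cite{Bac10}, a surface is {\it topologically minimal} if its disk complex is empty or non-contractible. Incompressible, strongly irreducible and critical surfaces are the cases of index 0, 1 and 2, and arbitrarily high indices occur \cite{BJ10}. To measure $\phi$, fix essential surfaces $Q_\pm \subset X$ incident to $F_\pm$, and let $d(\phi)$ be the curve complex distance between their boundaries in $F$. Building on work of Lackenby \cite{Lac04} and Li \cite{Li10}, Bachman \cite{Bac09} proved that topologically minimal surfaces of genus at most $g$ can be isotoped off $F$ once
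\[d(\phi) \ge 14\,(1-\chi(Q))\,g.\]
There $Q=Q_- \cup Q_+$ has maximal Euler characteristic, and $X$ has no $I$-bundle component. The published account \cite{Bac13} has a threshold of the same shape, with adjusted constants. We know of no better bound for surfaces of arbitrary index.

Our main result is Theorem \ref{t:Barrier}. With $q=\max(-\chi(Q_\pm))$, it lowers the threshold to
\[2g+21+15\log_2(1+q),\]
and to $g+13+8\log_2(1+q)$ when $F$ is a torus. The surfaces $Q_\pm$ need not have maximal Euler characteristic, and $I$-bundles are allowed if distance is defined as in \cite{Li10}.

Theorem \ref{t:Sharp} shows that both coefficients of $g$ are optimal. For each genus of $F$ we give one manifold $X$, with $q=0$, such that for every $g \ge 2$ a topologically minimal surface of genus $g$ crosses some gluing of distance $2g-2$, or of distance $g-1$ in the torus case. For strongly irreducible Heegaard surfaces and torus gluings there is a threshold independent of the genus \cite{BSS06}. Our examples show that this fails when all indices are allowed.

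The proof runs as follows. In Section \ref{s:TopMin} we show that a topologically minimal surface $H$ can be isotoped so that no level loop of a given function bounds a compression. The price is that many saddles may share a level. In Section \ref{s:Product} we show that this costs nothing: $k$ simultaneous saddles move the level loops a distance of at most $k$, and at most $k/2$ on a torus. In Section \ref{s:Reduced} we show that once $H \cap X$ has been $\bdy$-compressed as far as possible, its boundary is only logarithmically far from $\bdy Q_\pm$. These estimates are combined in Section \ref{s:Amalgamations}.

The method applies to other product regions as well. Theorem \ref{t:Heegaard} says that a Heegaard surface of distance greater than $2g$ is a barrier to topologically minimal surfaces of genus $g$. In index 0 and 1 this goes back to Hartshorn \cite{Har02} and Scharlemann and Tomova \cite{ST06}, and examples of Johnson \cite{Joh13} show that $2g$ cannot be lowered. Theorem \ref{t:Bundle} likewise extends the bound of Bachman and Schleimer \cite{BS05} for surface bundles to every index.

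Three questions are left open. We do not find the best additive constants in Theorem \ref{t:Barrier}. The logarithm is necessary for general $Q_\pm$, but we do not know whether it is when they have maximal Euler characteristic. Finally, we do not treat gluing surfaces that compress on exactly one side.

Several of our tools come from earlier work. The families of pinched surfaces in Section \ref{s:TopMin} were introduced in \cite{Bac10}, and Iguchi \cite{Igu26} has recently played them against the level spheres of $S^3$. Counting essential saddles is the method of \cite{BS05, ST06}. The reduction by simultaneous $\bdy$-compressions is from \cite{Bac09}, and the argument with parallel arcs in Section \ref{s:Reduced} is from \cite{Li10}. Our higher genus examples adapt the construction in \cite{Joh13}. The torus examples are modeled on double branched covers of the surfaces of Hatcher and Thurston \cite{HT85}, and we use Smith theory to prove that they are topologically minimal.

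\section{Topologically minimal surfaces}
\label{s:TopMin}

All surfaces and 3-manifolds are compact and orientable, except for some M\"obius bands in Section \ref{s:Reduced}. A simple loop on a surface is {\it trivial} if it bounds a disk there, and {\it essential} otherwise. On a closed surface $F$, we write $i$ for geometric intersection number and $d$ for distance in the curve complex, or in the Farey graph if $F$ is a torus. Put $\kappa=\frac12$ if $F$ is a torus, and $\kappa=1$ otherwise. Put $\lambda(0)=1$, and $\lambda(n)=2+2\log_2 n$ for $n \ge 1$. By \cite[Lemma 2.1]{Hem01}, or the Euclidean algorithm in the torus case,
\begin{equation}
\label{e:log}
d(a,b) \le \kappa\,\lambda(i(a,b)).
\end{equation}

\begin{dfn}
Let $S$ be a properly embedded surface in a 3-manifold. A {\it meridian} of $S$ is an essential loop on $S$ that bounds a disk whose interior misses $S$. Such a disk is a {\it compression}. The complex $\Gamma(S)$ has a vertex for each isotopy class of meridians, and a simplex for each collection of classes with disjoint representatives. We say $S$ is {\it topologically minimal} if $\Gamma(S)$ is not contractible. The empty complex counts as not contractible.
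\end{dfn}

Throughout, $H$ is a closed, connected surface of genus $g \ge 2$ in the interior of an irreducible manifold $M$. It need not separate. The complex in \cite{Bac10} has isotopy classes of disks, rather than loops, as vertices. This makes no difference to us. If $H$ lies in a ball, then it can be isotoped off any surface and our theorems hold trivially. If not, then the complement of $H$ is irreducible, so a compression is determined up to isotopy by its boundary and its side. The map $D \mapsto \bdy D$ then has a simplex as the preimage of each simplex, and is a homotopy equivalence. So we assume from now on that $H$ does not lie in a ball.

Suppose a disk $D$ meets $S$ in loops that are trivial on $S$. We can remove these one at a time, by taking a loop that is innermost on $S$ and replacing the subdisk of $D$ it bounds with a push-off of the subdisk of $S$. We call this {\it swapping}.

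\begin{lem}
\label{l:Trivial}
Let $G$ be a closed surface transverse to $H$.
\begin{enumerate}
\item If some loop of $H \cap G$ is trivial on $G$ and essential on $H$, then some such loop is a meridian of $H$. The same holds with $G$ and $H$ exchanged.
\item If the same loops of $H \cap G$ are trivial on $G$ as on $H$, then these loops can be removed by an isotopy that replaces subdisks of $H$ with push-offs of subdisks of $G$. The other loops are unaffected.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take such a loop that is innermost on $G$, and swap. For (2), a trivial loop that is innermost on $G$ bounds a disk in each surface. The two disks cobound a ball, which does not contain $H$. Isotope across it and repeat.
\end{proof}

Now let $S$ be properly embedded in a 3-manifold $N$, and let $f$ be a smooth map from $N$ to $\RR$ or $S^1$ whose regular points are dense. A {\it placement} is an embedding $j:S \to N$ that is isotopic to the inclusion rel $\bdy S$. When $S$ is closed we also require that each critical point of $f \circ j$ lying at a regular point of $f$ be non-degenerate or of birth-death type. Critical values are allowed to coincide.

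A {\it level loop} of $j$ is a loop in the interior of $S$ that is a component of a level set of $f \circ j$ and contains no critical point. Distinct level loops are disjoint, so the ones that are meridians span a (possibly empty) simplex $\Lambda(j)$ of $\Gamma(S)$. Level loops persist under perturbation, so $\Lambda(j) \subset \Lambda(j')$ for all $j'$ sufficiently $C^1$-close to $j$.

\begin{thm}
\label{t:Position}
Suppose $\Gamma(S)$ is not contractible, and is a subcomplex of a complex $\Delta$ such that the inclusion is a homotopy equivalence. Suppose each placement $j$ is assigned a subcomplex $V(j)$ of $\Delta$, so that
\begin{enumerate}
\item $\Lambda(j) \subset V(j)$, and
\item $V(j) \subset V(j')$ for all placements $j'$ sufficiently $C^1$-close to $j$.
\end{enumerate}
Then $V(j)$ is not contractible for some $j$. Moreover, $j(S)$ may be chosen to miss any given finite subset of $N \setminus S$.
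\end{thm}

\begin{proof}
If $\Gamma(S)$ is empty then so is $\Delta$, and there is nothing to prove. Otherwise there is a finite, non-empty subcomplex $K$ of $\Gamma(S)$ whose inclusion into $\Delta$ is not null-homotopic. If $S$ is closed, first put it in general position with respect to $f$.

Represent the vertices of $K$ by loops in pairwise minimal position. Cut $N$ along $S$, and give the result a metric with convex boundary. By Meeks and Yau \cite{MY82}, null-homotopic simple loops on this boundary bound embedded least area disks, and the disks are disjoint when the loops are. So there are compressions $D_v$, one for each vertex $v$ of $K$, which are disjoint for adjacent vertices. We may assume they miss the given finite set. Choose ball neighborhoods $N_v$ of the $D_v$ with the same two properties.

Inside $N_v$, shrink $D_v$ to a small horizontal disk at a regular point of $f$. This gives an isotopy $j^v_t$ of $S$, for $0 \le t \le 1$, which is supported in $N_v$ and starts at the inclusion, and such that $j^v_1$ has a level loop in $N_v$ representing $v$. A generic one-parameter family of functions has only non-degenerate and birth-death critical points, so we may assume each $j^v_t$ is a placement.

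Let $C$ be the cone on $K$. We view it as the set of non-negative vectors $z=(z_v)$ whose support is empty or a simplex of $K$, and which satisfy $|z|=\sum z_v \le 1$. Thus $K$ is the subset where $|z|=1$. When $|z|<1$, let $j_z$ be the placement obtained by running each isotopy $j^v$ up to time
\[t_v(z)=\min\{1,\ z_v/(1-|z|)\}.\]
This makes sense because the balls involved are disjoint. Put $V_z=V(j_z)$. When $|z|=1$, let $V_z$ be the simplex spanned by the support of $z$.

Each $z \in C$ has a neighborhood $U_z$ such that $V_z \subset V_y$ for all $y \in U_z$. For $|z|<1$ this is hypothesis (2). For $|z|=1$, consider a nearby point $y$. If $|y|=1$, then its support contains that of $z$. If $|y|<1$, then $t_v(y)=1$ for all $v$ in the support of $z$, and hypothesis (1) applies.

Assume that every $V(j_z)$ is contractible. We will construct a map $\Psi:C \to \Delta$ with $\Psi(z) \in V_z$ for all $z$. On $K$ such a map is homotopic to the inclusion along straight lines, and this contradicts the choice of $K$.

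Let $n=\dim C$ and $\delta_{-1}=1$. For $k=0,\dots,n$ choose a positive $\delta_k<\delta_{k-1}$ so that every ball of radius $2\delta_k$ in $C$ lies in one of the sets $U_z \cap B(z,\delta_{k-1})$. Triangulate $C$ with mesh less than $\delta_n$. For each $k$-simplex $\tau$, choose $z(\tau)$ so that the $\delta_k$-neighborhood of $\tau$ lies in $U_{z(\tau)} \cap B(z(\tau),\delta_{k-1})$. If $\sigma$ is a proper face of $\tau$, then $z(\tau)$ is within $\delta_{k-1} \le \delta_{\dim \sigma}$ of $\sigma$. Hence $z(\tau) \in U_{z(\sigma)}$, and so $V_{z(\sigma)} \subset V_{z(\tau)}$. As these complexes are contractible, we can define $\Psi$ skeleton by skeleton with $\Psi(\tau) \subset V_{z(\tau)}$. Finally, $V_{z(\tau)} \subset V_y$ for every $y \in \tau$.
\end{proof}

Taking $V=\Lambda$, and noting that a non-empty simplex is contractible, we obtain:

\begin{cor}
\label{c:NoMeridian}
If $H$ is topologically minimal, then it has a placement in which no level loop is a meridian. This placement can be chosen to miss any given finite subset of $M \setminus H$. \qed
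\end{cor}

A birth-death point can be erased by a small local perturbation, which creates no critical points and no new isotopy classes of level loops. We will do this without further comment.

\section{Distance across a product}
\label{s:Product}

Let $F$ be a closed, connected surface of positive genus, and let $F \times J$ be a product region in $M$, where $J$ is a compact interval.

\begin{dfn}
We say $H$ is {\it well positioned} over $J$ if the height function on $H \cap (F \times J)$ has only non-degenerate critical points, the ends of $J$ are regular values, and no level loop is a meridian of $H$. A regular level is {\it clean} if the same loops in it are trivial on $H$ as on $F$.
\end{dfn}

Suppose $H$ is well positioned. By Lemma \ref{l:Trivial}, a level that is not clean contains a loop that is trivial on $H$ and is a meridian of $F$. In particular, if $F$ is incompressible then all regular levels are clean.

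The {\it pieces} at a critical value $c$ are the components of $H \cap (F \times [c-\epsilon,c+\epsilon])$ that contain critical points. A piece $P$ is either a disk about an extremum, or it contains $k \ge 1$ saddles and $\chi(P)=-k$. In the second case, its upper boundary $\bdy_+P$ is obtained from its lower boundary $\bdy_-P$ by oriented surgery along $k$ disjoint bands in $F$.

\begin{lem}
\label{l:Bands}
Let $m$ be an oriented closed 1-manifold in $F$, and let $m'$ be obtained from $m$ by oriented surgery along $k \ge 1$ disjoint bands. If $a \subset m$ and $b \subset m'$ are essential loops, then $d(a,b) \le \kappa k$.
\end{lem}

\begin{proof}
First suppose $F$ is not a torus. If $k=1$, then $m$ and $m'$ can be made disjoint. By induction, it is enough to find one band whose surgery leaves some essential loop.

The loops before and after a single surgery cobound a pair of pants. If two boundary loops of a pair of pants in $F$ are trivial, then so is the third. So a band that leaves no essential loop must join two essential loops of $m$ to form a trivial one, and $m$ has no other essential loops. These two loops then cobound an annulus spanned by the band. Since $F$ is not a torus, there is only one such annulus. If every band spans it then all loops of $m'$ are trivial, contrary to hypothesis.

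Now suppose $F$ is a torus, and $a$ is not parallel to $b$. Outside the bands, the loops of $m$ and $m'$ that are affected by the surgery share $2k$ arcs. They can be perturbed to cross at most once along each, so $i(m,m') \le 2k$. The class $[m]=[m']$ in $H_1(F)$ is a multiple of both $[a]$ and $[b]$, and so is zero. Thus $m$ has at least two loops parallel to $a$, and $m'$ has at least two parallel to $b$. It follows that $4\,i(a,b) \le 2k$, and so $d(a,b) \le i(a,b) \le k/2$.
\end{proof}

\begin{lem}
\label{l:Separate}
If $H$ is well positioned over $J$, then after a small isotopy in the interior of $F \times J$ it is still well positioned, and:
\begin{enumerate}
\item There is exactly one piece at each critical value.
\item If a piece $P$ has at least two saddles, then each of $\bdy_-P$ and $\bdy_+P$ either is connected or has no loop that is trivial on $H$.
\end{enumerate}
\end{lem}

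\begin{proof}
Lowering some of the critical points at a level creates one new interval of regular values. If there are several pieces and we lower all the critical points of one, then no new isotopy class of level loop appears.

Suppose $P$ has at least two saddles, and $\bdy_-P$ is disconnected and has a loop that is trivial on $H$. Since $P$ is connected, some band joins this loop to a second one. Lower only the corresponding saddle. The one new level loop is trivial on $H$ or isotopic on $H$ to the second loop, so it is not a meridian. The argument for $\bdy_+P$ is symmetric.

Each of these moves increases the number of critical values and preserves the number of critical points. Hence the process stops.
\end{proof}

For the rest of this section $H$ is positioned as in Lemma \ref{l:Separate}. Let $P$ be the piece at $c$. If $P$ lies in a subdisk of $H$, put $e(c)=0$. Otherwise, let $\hat P$ be the union of $P$ with the subdisks of $H$ bounded by loops of $\bdy P$, and put $e(c)=-\chi(\hat P) \ge 0$. The surfaces $\hat P$ are disjoint and have essential boundary, so
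\begin{equation}
\label{e:sum}
\sum_c e(c) \le 2g-2.
\end{equation}
If all loops at the ends of $J$ are essential on $H$, then $H \cap (F \times J)$ is made up of the surfaces $\hat P$ and vertical annuli. In that case the sum equals $-\chi(H \cap (F \times J))$.

\begin{lem}
\label{l:Level}
Let $a$ and $b$ be level loops just below and just above a critical value $c$, both essential on $F$. Let $u \in \{0,1,2\}$ be the number of these two loops that are trivial on $H$. Then either $i(a,b)=0$ or $d(a,b) \le \kappa(e(c)+u)$.
\end{lem}

\begin{proof}
Suppose $i(a,b) \ne 0$. Then $a \subset \bdy_-P$ and $b \subset \bdy_+P$, and $P$ has $k \ge 2$ saddles. By Lemma \ref{l:Separate}, no loop of $\bdy P$ other than $a$ or $b$ is trivial on $H$. The piece $P$ cannot lie in a disk, for then it would be a planar surface with two boundary loops, and $k$ would be zero. Thus $e(c)=k-u$, and Lemma \ref{l:Bands} applies.
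\end{proof}

\begin{pro}
\label{p:Product}
Suppose all regular levels in $[s,t] \subset J$ are clean, where $s$ and $t$ are regular, and that $H$ cannot be isotoped off $F$. Then there are loops $a$ at level $s$ and $b$ at level $t$, essential on $F$, such that
\[d(a,b) \le \kappa \sum_{s<c<t} e(c).\]
\end{pro}

\begin{proof}
First suppose the sum is zero. Use Lemma \ref{l:Trivial} to remove the trivial loops at levels $s$ and $t$. What remains of $H$ in $F \times [s,t]$ is made up of the surfaces $\hat P$ and vertical annuli, so it is a union of annuli with essential boundary. If one of these joins the two levels, then its ends are isotopic in $F$ and we are done. Otherwise they are all boundary parallel \cite{Wal68}. Pushing those that meet level $s$ across that level then makes $H$ disjoint from it, which is a contradiction.

In general, let $c_1<\dots<c_r$ be the critical values with $e(c_i)>0$. Deleting small neighborhoods of these from $[s,t]$ leaves $r+1$ intervals. By the first case, each interval has an essential loop $a_i$ ($0 \le i \le r$) that appears at both of its ends. Lemma \ref{l:Level} with $u=0$ gives $d(a_{i-1},a_i) \le \kappa\, e(c_i)$. Here we use that disjoint loops have distance at most $1 \le e(c_i)$, and distance $0$ on a torus.
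\end{proof}

\section{Reduced surfaces}
\label{s:Reduced}

In this section $X$ is irreducible with incompressible boundary, and $F$ is a component of $\bdy X$. An {\it essential} surface in $X$ is a connected, incompressible, $\bdy$-incompressible surface with non-empty boundary, other than a disk. We will use the standard fact that an essential arc in such a surface is not homotopic, rel endpoints, into $\bdy X$.

Let $S \subset X$ be properly embedded, with no closed components and with $\bdy S$ essential on $\bdy X$. In particular $S$ has no disk components. A {\it $\bdy$-compressing arc} is an essential arc in $S$ that cobounds, with an arc in $\bdy X$, a disk whose interior misses $S$. Let $\Gamma(S;\bdy X)$ be the complex whose vertices are isotopy classes of meridians and $\bdy$-compressing arcs, with simplices again given by disjointness.

\begin{dfn}
The surface $S$ is {\it reduced} if $\Gamma(S)$ is not contractible and the inclusion $\Gamma(S) \to \Gamma(S;\bdy X)$ is a homotopy equivalence.
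\end{dfn}

For example, an essential surface is reduced, because both complexes are empty.

\begin{lem}
\label{l:Arcs}
Let $S$ be reduced and let $R$ be essential. Then they can be isotoped so that $\bdy S$ and $\bdy R$ are in minimal position, and every arc of $S \cap R$ is essential on both surfaces.
\end{lem}

\begin{proof}
Put the boundaries in minimal position. Choose a product neighborhood $R \times [-1,1]$ in which $\bdy S$ is vertical, and extend its height function to a smooth function $f$ on $X$ with dense regular points. For a placement $j$ of $S$, consider the $\bdy$-compressing arcs that contain no critical point and are components of $j^{-1}(R \times \{t\})$ for some $t \in (-1,1)$. Together with $\Lambda(j)$, these span a simplex $V(j)$ of $\Gamma(S;\bdy X)$. The hypotheses of Theorem \ref{t:Position} hold, so $V(j)$ is empty for some $j$. Replace $S$ with $j(S)$, and replace $R$ with a level $R \times \{t\}$ that is transverse to it.

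Suppose some arc of $S \cap R$ is inessential on $R$. An outermost such arc $\alpha$ cuts off a disk $E \subset R$ whose interior meets $S$ only in loops. These loops are trivial on $S$, since otherwise swapping would show that one of them is a meridian. So we can swap them all away. As $V(j)$ is empty, $\alpha$ must be inessential on $S$. The arc $E \cap \bdy X$ of $\bdy R$ is then homotopic in $X$, rel endpoints, to an arc of $\bdy S$. Since $\bdy X$ is incompressible, the homotopy can be taken in $\bdy X$. This contradicts minimal position.

Thus every arc is essential on $R$. It is then not homotopic into $\bdy X$, and so is essential on $S$.
\end{proof}

\begin{lem}
\label{l:Count}
Let $S$ be reduced, and let $x=-\chi(S)$.
\begin{enumerate}
\item Suppose no essential annulus is incident to $F$. If $Q$ is essential, then $i(S \cap F,Q \cap F) \le 18\,x\,|\chi(Q)|$.
\item Suppose some essential annulus is incident to $F$. Then there is one with a boundary loop $\gamma \subset F$ such that $i(S \cap F,\gamma) \le 6x$.
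\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ and an essential surface $R$ be positioned as in Lemma \ref{l:Arcs}. Suppose two arcs of $S \cap R$, each with an end on $F$, cobound rectangles $B_S \subset S$ and $B_R \subset R$ that have no other arc in common. After swapping away loops, $B=B_S \cup B_R$ is an embedded annulus or M\"obius band. If it is an annulus, then its boundary loops are essential on $\bdy X$ by minimal position. If it is a M\"obius band, then its boundary is essential because $X$ contains no projective plane. The spanning arcs of $B$ are not homotopic into $\bdy X$. So $B$, or the frontier of its neighborhood, is an essential annulus incident to $F$.

Note also that an annulus component of $S$ containing an arc of $S \cap R$ is essential. The other components of $S$ carry at most $3x$ disjoint, non-parallel essential arcs in total.

For (1), take $R=Q$. No arc with an end on $F$ lies in an annulus component of either surface. If there are more than $9x|\chi(Q)|$ such arcs, then two of them are parallel on both surfaces. Choose such a pair with $B_S$ innermost. Then $B_S$ and $B_R$ have no other arc in common, and we obtain an essential annulus incident to $F$. This is a contradiction, and (1) follows since each arc has two ends.

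For (2), take $R$ to be an essential annulus incident to $F$ that minimizes $i(\bdy S,\bdy R)$. Call this number $2n$. Then $S \cap R$ has $n$ arcs, and each loop of $\bdy R$ meets $\bdy S$ in $n$ points. We claim $n \le 6x$. If an arc lies in an annulus component of $S$, then a parallel copy of that component contradicts minimality. So if $n>6x$, then there are three consecutive parallel arcs $\alpha_1,\alpha_2,\alpha_3$ on $S$.

At most one of $\alpha_1$ and $\alpha_3$ is opposite $\alpha_2$ in the cyclic order of the $n$ arcs on $R$. So we may assume $\alpha_1$ and $\alpha_2$ cobound a rectangle $B_R \subset R$ containing $m<n/2-1$ other arcs. Form $B$ as above. After a perturbation, $\bdy B$ meets $\bdy S$ in at most $2m+2<n$ points. The resulting essential annulus therefore meets $\bdy S$ in fewer than $2n$ points, contradicting minimality.
\end{proof}

\begin{dfn}
\label{d:U}
Let $Q$ be an essential surface incident to $F$. Following \cite{Li10}, let $\UU(F)$ be the set of loops of $Q \cap F$, unless the component of $X$ containing $F$ is an $I$-bundle over a closed surface. In that case let $\UU(F)$ be the set of all loops on $F$ that are boundary components of essential annuli.
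\end{dfn}

Outside the $I$-bundle case, the boundary loops of essential annuli form a set of diameter at most 2 in the curve complex of $F$. This is \cite[Lemma 3.2]{Li10}.

\begin{pro}
\label{p:End}
Let $S$ be reduced, let $x=-\chi(S)$, and suppose $-\chi(Q) \le q$. Then every loop $a$ of $S \cap F$ satisfies
\[d(a,\UU(F)) \le \kappa\,\lambda(6x)+2+\tfrac{15}{2}\,\kappa\log_2(1+q).\]
Outside the $I$-bundle case, this bounds the distance from $a$ to each loop of $\UU(F)$.
\end{pro}

\begin{proof}
Let $q'=-\chi(Q)$, and let $b$ be a loop of $Q \cap F$. If $q' \ge 1$, then $\lambda(6q') \le \frac{15}{2}\log_2(1+q)$.

Suppose no essential annulus is incident to $F$. Then $q' \ge 1$, and Lemma \ref{l:Count} and Inequality \eqref{e:log} give
\[d(a,b) \le \kappa\,\lambda(18xq') \le \kappa\,\lambda(6x)+\kappa\,\lambda(6q').\]

Otherwise, some essential annulus has a boundary loop $\gamma \subset F$ with $d(a,\gamma) \le \kappa\,\lambda(6x)$. This settles the $I$-bundle case. If $q' \ge 1$, then Lemma \ref{l:Count} applied to $Q$ gives another such loop $\gamma'$, with $d(\gamma',b) \le \kappa\,\lambda(6q')$. If $q'=0$, take $\gamma'=b$. In either case $d(\gamma,\gamma') \le 2$, and the result follows.
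\end{proof}

\section{Complicated amalgamations}
\label{s:Amalgamations}

Let $X$, $\phi$, $M$ and $F$ be as in the introduction. Then $M$ is irreducible and $F$ is incompressible. We identify $X$ with the closure of the complement of a product neighborhood $F \times [-1,1]$.

\begin{lem}
\label{l:Normal}
Suppose $H$ is topologically minimal and cannot be isotoped off $F$. Then it can be isotoped so that it is well positioned over $[-1,1]$ and $S=H \cap X$ is reduced.
\end{lem}

\begin{proof}
For a position of $H$ transverse to $\bdy X$, let $\Gamma_X$ be the subcomplex of $\Gamma(H)$ spanned by the meridians that can be isotoped on $H$ into $H \cap X$. A meridian in $H \cap \bdy X$ would be a cone point of $\Gamma_X$. So if $\Gamma_X$ is not contractible, then there is no such meridian. Call the position {\it admissible} if $H$ is well positioned over $[-1,1]$ and $\Gamma_X$ is not contractible.

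We first find an admissible position. Extend the height function of $F \times [-1,1]$ to a smooth function $f$ on $M$ with dense regular points. For a placement $j$, let $V(j)$ be spanned by the meridians that can be isotoped off $j^{-1}(F)$. A level loop can be pushed to a non-zero level, so $\Lambda(j) \subset V(j)$. Choose $\epsilon$ so that the height has no non-zero critical value in $[-\epsilon,\epsilon]$. Any loop missing $j^{-1}(F)$ can be isotoped off $j^{-1}(F \times [-\epsilon,\epsilon])$, and this set contains $(j')^{-1}(F)$ for all $j'$ near $j$. Hence $V(j) \subset V(j')$.

By Theorem \ref{t:Position}, some $V(j)$ is not contractible. For this $j$, rescale $[-\epsilon,\epsilon]$ to $[-1,1]$. Then $\Gamma_X=V(j)$. Each level loop in the product is isotopic to a loop of $H \cap \bdy X$, so the position is admissible.

In an admissible position all regular levels are clean. Removing the trivial loops of $H \cap \bdy X$ by Lemma \ref{l:Trivial} does not change $\Gamma_X$. Each new subdisk of $H$ can be taken to be a shallow cap with one critical point, so the only new level loops are trivial, and the position stays admissible. Among admissible positions with no trivial loops on $\bdy X$, choose one that minimizes the pair $(-\chi(S),|S|)$ lexicographically, where $|S|$ is the number of components.

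The loops of $\bdy S$ are non-trivial in $\pi_1(M)$, so $S$ is $\pi_1$-injective in $H$ and no meridian is parallel into $\bdy S$. A compression for $H$ with boundary in $S$ meets $F_\pm$ in loops that are trivial on $F_\pm$. The disks they bound there miss $H$, so the compression can be swapped into $X$. It follows that $\Gamma(S)=\Gamma_X$, which is not contractible.

Let $\sigma$ be a non-empty simplex of $\bdy$-compressing arcs for $S$. Let $\Lk(\sigma)$ be the subcomplex of $\Gamma(S)$ spanned by the meridians that can be made disjoint from $\sigma$. We claim $\Lk(\sigma)$ is contractible. Suppose not. By innermost loop and outermost arc surgeries, the arcs of $\sigma$ lie on pairwise disjoint $\bdy$-compressing disks. Enlarge the product by collars of $F_\pm$ in which $S$ is vertical. Push a neighborhood of each arc across its disk, so that it becomes a saddle at the middle level of a collar.

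The new surface $H \cap X$ is $S$ cut along $\sigma$, and the new complex $\Gamma_X$ is $\Lk(\sigma)$. Each new level loop is isotopic to a loop of $\bdy S$ or of the new $H \cap \bdy X$, so the new position is admissible. Removing trivial loops now discards the disk components of $H \cap X$. If some arc of $\sigma$ lies in a component of $S$ that is not an annulus, then $-\chi(S)$ has dropped. If not, then $\chi(S)$ is unchanged and $|S|$ has dropped. This contradiction proves the claim.

The complex $\Gamma(S;\bdy X)$ is built from $\Gamma(S)$ by attaching the joins $\sigma * \Lk(\sigma)$ along $\bdy\sigma * \Lk(\sigma)$, in order of increasing dimension of $\sigma$. By the claim, both of these joins are contractible. So the inclusion is a homotopy equivalence, and $S$ is reduced.
\end{proof}

\begin{thm}
\label{t:Barrier}
Let $X$ be a compact, orientable, irreducible 3-manifold with incompressible boundary, possibly disconnected. Let $M$ be an orientable manifold obtained by gluing distinct components $F_-$ and $F_+$ of $\bdy X$ by a homeomorphism $\phi$, and let $F$ be their image. Let $Q_\pm$ be essential surfaces incident to $F_\pm$, let $q=\max(-\chi(Q_\pm))$, and let
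\[d(\phi)=d\big(\phi(\UU(F_-)),\,\UU(F_+)\big).\]
Suppose that
\[d(\phi) \ge \begin{cases} 2g+21+15\log_2(1+q) & \text{if $F$ has genus at least two,}\\ g+13+8\log_2(1+q) & \text{if $F$ is a torus.}\end{cases}\]
Then every closed, connected, topologically minimal surface in $M$ of genus between $2$ and $g$ can be isotoped off $F$.
\end{thm}

\begin{proof}
Suppose $H$ is such a surface and cannot be isotoped off $F$. We may assume its genus is $g$. Position $H$ by Lemma \ref{l:Normal}, and then apply Lemma \ref{l:Separate}, which does not change $S$. Let $x=-\chi(S)$. The part of $H$ in $F \times [-1,1]$ has Euler characteristic $-(2g-2-x)$. By Proposition \ref{p:Product}, there are loops $a \subset S \cap F_-$ and $b \subset S \cap F_+$ with
\[d(\phi(a),b) \le \kappa(2g-2-x).\]
Applying Proposition \ref{p:End} at both ends gives
\[d(\phi) \le \kappa(2g-2)+\kappa\big(2\lambda(6x)-x\big)+4+15\kappa\log_2(1+q).\]
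Over the non-negative integers, $2\lambda(6x)-x$ is largest at $x=6$, where it equals $4\log_2 36-2<19$. Therefore
\[d(\phi)<\kappa(2g+17)+4+15\kappa\log_2(1+q).\]
For both values of $\kappa$ this contradicts the hypothesis.
\end{proof}

When no $I$-bundle is involved, the proof bounds the distance between any loop of $\phi(Q_- \cap F_-)$ and any loop of $Q_+ \cap F_+$. So it does not matter how distance between collections of loops is defined. Both thresholds are smaller than $14(1+q)g$ for all $g \ge 2$ and $q \ge 0$.

For Heegaard splittings and surface bundles no essential surface is needed, and we recover the classical constants exactly. Recall that the {\it distance} of a Heegaard splitting $\VV \cup_F \WW$ is $d(\mathcal D_\VV,\mathcal D_\WW)$, where $\mathcal D_\VV$ and $\mathcal D_\WW$ are the sets of essential loops on $F$ that bound disks in $\VV$ and in $\WW$.

\begin{thm}
\label{t:Heegaard}
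Let $M=\VV \cup_F \WW$ be a Heegaard splitting of a closed 3-manifold, of genus at least two and distance greater than $2g$. Then every closed, connected, topologically minimal surface of genus $g \ge 2$ in $M$ can be isotoped off $F$.
\end{thm}

\begin{proof}
The splitting has positive distance, so $M$ is irreducible by Haken's lemma. Suppose $H$ cannot be isotoped off $F$. Let $f:M \to [0,1]$ be a sweepout by copies of $F$, running from a spine of $\VV$ to a spine of $\WW$. By Corollary \ref{c:NoMeridian}, we may assume that no level loop is a meridian of $H$, and that $H$ misses an interior point of an edge of each spine.

Call a regular level {\it $\VV$-near} if some loop of $\mathcal D_\VV$ in it is disjoint from $H$, and define {\it $\WW$-near} similarly. Small disks about the two chosen points show that, for a suitable small $\epsilon$, level $\epsilon$ is $\VV$-near and level $1-\epsilon$ is $\WW$-near. Position $H$ over $[\epsilon,1-\epsilon]$ as in Lemma \ref{l:Separate}, and let $I_0,\dots,I_n$ be the successive intervals of regular values. By Lemma \ref{l:Trivial}, every regular level contains a loop of $H$ that is essential on $F$. Also, a level that is not clean is $\VV$-near or $\WW$-near.

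Choose $i \le j$ so that $I_i$ is $\VV$-near, $I_j$ is $\WW$-near, and $j-i$ is minimal. If $i=j$, then the distance is at most 2. So assume $i<j$. Then the intervals strictly between $I_i$ and $I_j$ are clean. If $I_i$ is not clean, then, as it is not $\WW$-near, it contains a loop $a_0 \in \mathcal D_\VV$ that is trivial on $H$. If $I_j$ is not clean, then it contains a similar loop $b_0 \in \mathcal D_\WW$.

Suppose none of $I_i,\dots,I_j$ is clean. Then $j=i+1$, and Lemma \ref{l:Level} and Inequality \eqref{e:sum} give $d(a_0,b_0) \le (2g-2)+2$.

Otherwise, apply Proposition \ref{p:Product} to the range of clean intervals among $I_i,\dots,I_j$, to obtain loops $a$ and $b$ at its ends. If $I_i$ is clean, then $d(\mathcal D_\VV,a) \le 1$. If it is not, then Lemma \ref{l:Level} gives $d(a_0,a) \le 1+e(c)$, where $c$ is the critical value between $I_i$ and $I_{i+1}$. The same holds at the other end. No critical value is counted twice, so
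\[d(\mathcal D_\VV,\mathcal D_\WW) \le 2+\sum_c e(c) \le 2g.\]
In every case we have contradicted the hypothesis.
\end{proof}

\begin{thm}
\label{t:Bundle}
Let $M$ be a bundle over the circle whose fiber $F$ is closed and of positive genus, and let $\phi$ be its monodromy. Suppose $d(a,\phi(a))>\kappa(2g-2)$ for every essential loop $a$ on $F$. Then every closed, connected, topologically minimal surface of genus $g \ge 2$ in $M$ can be isotoped off $F$.
\end{thm}

\begin{proof}
Suppose $H$ cannot be isotoped off $F$. Apply Corollary \ref{c:NoMeridian} to the fibration, and then make the moves of Lemma \ref{l:Separate}. All regular levels are clean, and the numbers $e(c)$ sum to $2g-2>0$. The critical values with $e(c)>0$ cut the circle into intervals. As in the proof of Proposition \ref{p:Product}, each interval has an essential loop that appears at both of its ends, and the loops on the two sides of $c$ have distance at most $\kappa\,e(c)$. Going once around the circle gives a loop $a$ with $d(a,\phi(a)) \le \kappa(2g-2)$.
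\end{proof}

\section{Surfaces that cross}
\label{s:Examples}

\begin{thm}
\label{t:Sharp}
For each $h \ge 1$ there is a manifold $X$ as in Theorem \ref{t:Barrier}, with no $I$-bundle component, in which $F_\pm$ have genus $h$ and $Q_\pm$ are disjoint annuli, and which has the following property. For every $g \ge 2$ there is a gluing $\phi$ with
\[d(\phi)=\begin{cases}2g-2 & \text{if } h \ge 2,\\ g-1 & \text{if } h=1,\end{cases}\]
such that $M$ contains a connected, separating, topologically minimal surface of genus $g$ that cannot be isotoped off $F$.
\end{thm}

In both cases we put $n=g-1$.

\begin{proof}[Proof when $h \ge 2$]
We choose non-separating loops $b_0,\dots,b_n$ on $F$, with annular neighborhoods $A_i$, and one-holed tori $T_1,\dots,T_n$, so that $T_i$ contains $A_{i-1} \cup A_i$ and $i(b_{i-1},b_i)=2$. Let $Y_i$ be the closure of $F \setminus A_i$. Start with any suitable $T_1$, $b_0$ and $b_1$. Given $T_i$, let $\psi$ be a high power of a pseudo-Anosov map of $Y_i$, and put $T_{i+1}=\psi(T_i)$ and $b_{i+1}=\psi(b_{i-1})$.

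Orbits of a pseudo-Anosov map go to infinity in the arc and curve graph of $Y_i$ \cite{MM99}. So in that graph we can make $\bdy T_{i+1}$ as far as we like from $\bdy T_i$, and the projection of $b_{i+1}$ as far as we like from that of $b_0$. Every essential loop other than $b_i$ has a non-empty projection, and disjoint loops have disjoint projections. Hence we may assume that every path of length at most $2i+2$ from $b_0$ to $b_{i+1}$ passes through $b_i$. Since $d(b_i,b_{i+1})=2$, induction gives $d(b_0,b_n)=2n$.

Let $M$ be $F \times [-1,n+1]$ with thin open neighborhoods of $b_0 \times \{0\}$ and $b_n \times \{n\}$ removed. Cutting along $F \times \{\frac12\}$ gives a manifold $X$, each of whose two components is $F \times I$ minus a non-separating level loop. Let $Q_\pm$ be the vertical annuli from $F_\pm$ to the drilled loops. Up to homeomorphism none of this depends on $n$, and $d(\phi)=2n=2g-2$.

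Let $\VV$ be the intersection of $M$ with
\[\bigcup_{i=0}^n A_i \times [i-\tfrac13,\,i+\tfrac13]\ \cup\ \bigcup_{i=1}^n T_i \times [i-\tfrac23,\,i-\tfrac13].\]
Let $H$ be its frontier, and let $\WW$ be the other side. Then $H$ is connected and $\chi(H)=-2n$, so its genus is $g$. Each component of $X$ contains a component of $\bdy M$ from each side of $H$, so $H$ cannot be isotoped off $F$. We show $H$ is incompressible.

Cut $\VV$ along horizontal copies of the annuli $A_i$ (one each, or two if needed to isolate a drilled loop), into two copies of $T^2 \times I$ and the blocks $T_i \times I$. Cut $\WW$ along the surfaces $(F \setminus T_i) \times \{i-\frac12\}$, into two copies of $F \times I$ and the blocks $Y_i \times I$, for $0<i<n$. The cutting surfaces are incompressible. So a compression for $H$ that meets them minimally meets them only in essential arcs. The compression, or an outermost subdisk of it, is then an essential disk $D$ in one block, and $\bdy D$ meets the cutting surfaces in at most one arc. The blocks $T^2 \times I$ and $F \times I$ contain no essential disks.

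Suppose $D \subset T_i \times I$. Then $\bdy D$ meets $(b_{i-1} \times \{0\}) \cup (b_i \times \{1\})$ at most once. If it meets one of these loops, then the frontier of a neighborhood of that loop and $D$ is an essential disk missing both. So we may assume $D$ misses both. Cutting along $D$ gives one or two solid tori containing the loops. As $[b_{i-1}]$ and $[b_i]$ are primitive in $H_1(T_i)$, they either agree up to sign or form a basis. This contradicts $i(b_{i-1},b_i)=2$.

Suppose $D \subset Y_i \times I$. The loops $a_0=\bdy T_i \times \{0\}$ and $a_1=\bdy T_{i+1} \times \{1\}$ each separate the boundary of the block, and $\bdy D$ meets their union at most twice. So $\bdy D$ misses one of them, say $a_0$. Let $\alpha \subset T_i \cap Y_i$ be an arc joining the two loops of $\bdy Y_i$, and let $D'=\alpha \times I$. Cutting the block along $D'$ leaves a product over $F \setminus T_i$, in whose boundary the complement of $a_0$ is incompressible.

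We claim $D$ can be isotoped off $D'$. If not, put the two in minimal position and take an outermost subdisk of $D$. It gives an arc of $\bdy D$ that leaves one copy of $D'$ and returns to it, enclosing a disk in the boundary of the product. By minimality this disk contains the second copy of $D'$, and every arc of $\bdy D$ leaving the second copy ends on the first. The first copy then has more endpoints than the second, which is absurd.

Both $Y_i \times \{1\}$ and its complement in the boundary of the block are incompressible. So $\bdy D$ meets $Y_i \times \{1\}$ in an essential arc, which misses $\alpha$ and meets $a_1$ at most twice. This bounds the distance from $\bdy T_i$ to $\bdy T_{i+1}$ in the arc and curve graph of $Y_i$ by a constant depending only on $h$. Our choice of $\psi$ rules this out.
\end{proof}

\begin{proof}[Proof when $h=1$]
Let $\ell_0,\ell_1:T \to \RR/\ZZ$ be the coordinate functions on $T=\RR^2/\ZZ^2$, and define $\ell_{i+1}=6\ell_i-\ell_{i-1}$. Each consecutive pair is a coordinate system on $T$. Let $s_i$ be the slope of $\ker \ell_i$, and let $A_i$ be the annulus $\ell_i^{-1}([0,\frac12])$.

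The slopes $s_i$ form a geodesic in the Farey graph. To see this, normalize so that $s_i=\infty$, $s_{i-1}=0$ and $s_{i+1}=-6$. Then the earlier slopes lie in $(-1,0]$ and the later ones in $[-6,-5)$. A path between them that avoids $\infty$ visits each of $-1,\dots,-5$, and so can be shortened through $\infty$. Thus every geodesic from $s_0$ to $s_n$ contains all the $s_i$ between them, and $d(s_0,s_n)=n$.

Let $\Pi \subset \mathbb C$ be the unit disk with two holes, which miss $\RR$ and are exchanged by conjugation. Let $X$ be two copies $X_\pm$ of $\Pi \times S^1$, with essential annuli $Q_\pm=(\Pi \cap \RR) \times S^1$. Form
\[M=X_- \cup (T \times [0,n]) \cup X_+\]
by identifying the outer boundaries with $T \times \{0\}$ and $T \times \{n\}$, using the coordinates $(z,w)=(e^{2\pi i\ell_0},e^{2\pi i\ell_1})$ and $(z,w)=(e^{2\pi i\ell_n},e^{2\pi i\ell_{n-1}})$ respectively. Then $d(\phi)=n=g-1$. The maps $(z,w) \mapsto (\bar z,\bar w)$ on $X_\pm$ and $p \mapsto -p$ on $T$ fit together to form an involution $\iota$ of $M$. Its fixed set $L$ consists of four vertical arcs, joined by two arcs in each of $Q_\pm$.

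For $0<i<n$, let $U_i$ be the solid torus $A_i \times [i-\frac12,i+\frac12]$. Let $U_0$ be the union of $A_0 \times [0,\frac12]$ with the half of $X_-$ where $\mathrm{Im}\,z \ge 0$, and define $U_n$ similarly. These two {\it end blocks} are copies of $T^2 \times I$. Consecutive blocks meet in the square $(A_{i-1} \cap A_i) \times \{i-\frac12\}$, whose corners lie on $L$.

Let $\VV$ be the union of the blocks, and let $H$ be its frontier, with corners smoothed equivariantly. Then $H$ is a connected sum of $n+1$ tori, so its genus is $g$. It contains $L$, and $\iota$ preserves $H$ and exchanges its sides. Each of $X_\pm$ contains a component of $\bdy M$ from each side of $H$, so $H$ cannot be isotoped off $F$.

\begin{clm}
\label{c:Three}
Every meridian of $H$ that is transverse to $L$ meets $L$ at least three times.
\end{clm}

\begin{proof}
We begin with two observations about the arcs of $L$ in $\bdy U_i$.

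(a) In an end block, either one of the two arcs can be closed up through the square to form a loop that is essential on $\bdy U_i$. In a middle block, any three of the four arcs include one over each loop of $\bdy A_i$, and these two can be closed up through the squares to form an essential loop. In both cases the loop is essential because it crosses a horizontal copy of the core of $A_i$ exactly once.

(b) In a middle block, use the coordinates $x=\ell_{i-1}$ and $y=\ell_i$. The lower square has a side on $x=0$, and the upper square has a side on $x=6y$. These sides and the arcs of $L$ over $(0,0)$ and $(0,\frac12)$ form a loop that winds three times around $U_i$.

Suppose the claim fails. By symmetry, there is a compression $D \subset \VV$ whose boundary meets $L$ at most twice. Choose one whose boundary meets the squares in as few points as possible, and swap away any loops of intersection with the squares. Then $\bdy D$ forms no bigon on $H$ with the boundary of a square. Indeed, by (a), an arc of $L$ cannot both enter and leave an innermost such bigon through the boundary of the square. So pushing across the bigon would not increase the number of points on $L$.

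If $D$ misses the squares, let $D_0=D$. Otherwise $D$ has at least two outermost subdisks, and we let $D_0$ be one that meets $L$ at most once. In either case $D_0$ is properly embedded in a block $U_i$.

Suppose $U_i$ is a middle block. The loop in (b) can be homotoped within the squares to meet $\bdy D_0$ at most twice, so $D_0$ is not a meridian disk of $U_i$. The end blocks have incompressible boundary. Hence in all cases $\bdy D_0$ bounds a disk $\delta \subset \bdy U_i$.

By (a), $\delta$ contains at most two arcs of $L$ if $U_i$ is a middle block, and none if it is an end block. If $\delta$ contained a whole square, then $\bdy\delta$ would therefore meet $L$ at least four times when $D_0=D$, and at least twice otherwise. So it contains no whole square. If $D_0=D$, then $\bdy D$ is trivial on $H$. Otherwise $\delta \cap H$ is a bigon. Both are contradictions.
\end{proof}

Now suppose $\Gamma(H)$ is contractible. By Smith's theorem, a simplicial involution of a finite-dimensional contractible complex has a fixed point \cite[Chapter III]{Bre72}. So $\iota$ preserves a simplex of $\Gamma(H)$. Give $H$ an $\iota$-invariant hyperbolic metric, and let $\mu$ be the geodesic representing a vertex of this simplex. Then $\iota(\mu)$ is either disjoint from $\mu$ or equal to it.

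In the first case $\mu$ misses $L$. In the second, $\iota$ restricts to an isometry of the circle $\mu$. Either it has at most two fixed points, or $\mu$ is a component of $L$ and can be pushed off $L$. Each possibility contradicts Claim \ref{c:Three}. Hence $H$ is topologically minimal.
\end{proof}

The torus examples also show that the logarithm in Theorem \ref{t:Barrier} is necessary. For $k \ge 1$, write $\ell_{n+k}=p\,\ell_n+r\,\ell_{n-1}$, so that $1 \le |r| \le 6^{k-1}$. Let $u:\Pi \to S^1$ extend the identity on the outer boundary. A fiber of the map $(z,w) \mapsto u(z)^p w^r$ is an essential surface in $X_+$. It has Euler characteristic $-|r|$, and its boundary slope on $F_+$ is $s_{n+k}$. If we use it as $Q_+$, then the same surface $H$ crosses $F$, while
\[d(\phi)=n+k \ge g+\log_6 q.\]

\begin{thebibliography}{BSS06}

\bibitem[Bac09]{Bac09}
D.~Bachman.
\newblock Barriers to topologically minimal surfaces.
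\newblock arXiv:0903.1692, 2009.

\bibitem[Bac10]{Bac10}
D.~Bachman.
\newblock Topological index theory for surfaces in 3-manifolds.
\newblock {\em Geom. Topol.}, 14:585--609, 2010.

\bibitem[Bac13]{Bac13}
D.~Bachman.
\newblock Stabilizing and destabilizing {H}eegaard splittings of sufficiently complicated 3-manifolds.
\newblock {\em Math. Ann.}, 355:697--728, 2013.

\bibitem[BJ10]{BJ10}
D.~Bachman and J.~Johnson.
\newblock On the existence of high index topologically minimal surfaces.
\newblock {\em Math. Res. Lett.}, 17:389--394, 2010.

\bibitem[Bre72]{Bre72}
G.~E. Bredon.
\newblock {\em Introduction to compact transformation groups}.
\newblock Academic Press, 1972.

\bibitem[BS05]{BS05}
D.~Bachman and S.~Schleimer.
\newblock Surface bundles versus {H}eegaard splittings.
\newblock {\em Comm. Anal. Geom.}, 13:903--928, 2005.

\bibitem[BSS06]{BSS06}
D.~Bachman, S.~Schleimer, and E.~Sedgwick.
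\newblock Sweepouts of amalgamated 3-manifolds.
\newblock {\em Algebr. Geom. Topol.}, 6:171--194, 2006.

\bibitem[Har02]{Har02}
K.~Hartshorn.
\newblock Heegaard splittings of {H}aken manifolds have bounded distance.
\newblock {\em Pacific J. Math.}, 204:61--75, 2002.

\bibitem[Hem01]{Hem01}
J.~Hempel.
\newblock 3-manifolds as viewed from the curve complex.
\newblock {\em Topology}, 40:631--657, 2001.

\bibitem[HT85]{HT85}
A.~Hatcher and W.~Thurston.
\newblock Incompressible surfaces in 2-bridge knot complements.
\newblock {\em Invent. Math.}, 79:225--246, 1985.

\bibitem[Igu26]{Igu26}
D.~Iguchi.
\newblock A proof of {P}owell's conjecture on the {G}oeritz group of $S^3$.
\newblock arXiv:2605.21905, 2026.

\bibitem[Joh13]{Joh13}
J.~Johnson.
\newblock Non-uniqueness of high distance {H}eegaard splittings.
\newblock arXiv:1308.4599, 2013.

\bibitem[Lac04]{Lac04}
M.~Lackenby.
\newblock The {H}eegaard genus of amalgamated 3-manifolds.
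\newblock {\em Geom. Dedicata}, 109:139--145, 2004.

\bibitem[Li10]{Li10}
T.~Li.
\newblock Heegaard surfaces and the distance of amalgamation.
\newblock {\em Geom. Topol.}, 14:1871--1919, 2010.

\bibitem[MM99]{MM99}
H.~Masur and Y.~Minsky.
\newblock Geometry of the complex of curves {I}: {H}yperbolicity.
\newblock {\em Invent. Math.}, 138:103--149, 1999.

\bibitem[MY82]{MY82}
W.~H. Meeks III and S.-T. Yau.
\newblock The classical {P}lateau problem and the topology of three-dimensional manifolds.
\newblock {\em Topology}, 21:409--442, 1982.

\bibitem[ST06]{ST06}
M.~Scharlemann and M.~Tomova.
\newblock Alternate {H}eegaard genus bounds distance.
\newblock {\em Geom. Topol.}, 10:593--617, 2006.

\bibitem[Wal68]{Wal68}
F.~Waldhausen.
\newblock On irreducible 3-manifolds which are sufficiently large.
\newblock {\em Ann. of Math. (2)}, 87:56--88, 1968.

\end{thebibliography}

\end{document}
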